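\documentclass[12pt, leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\Lex}{\mathsf{LexEq}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\PEq}{\mathsf{PEq}}

\title{Canonical Forms, Complete Invariants,\\ and the $\mathsf{P}$ versus $\mathsf{NP}$ Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

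\begin{document}

\maketitle

\begin{abstract}
A complete invariant for an equivalence relation gives each equivalence class a name, and a canonical form names each class by one of its own members. Blass and Gurevich asked in 1984 whether every equivalence relation with a polynomial-time complete invariant has a polynomial-time canonical form. Our main theorem (Theorem~\ref{thm:main}) says that this is so if and only if $\cP=\NP$, which answers a question of Fortnow and Grochow. The proof uses the fact that a long string with a short equivalent must receive a short name. Combining this fact with root finding over finite fields, we also show that if every polynomial-time equivalence relation has a polynomial-time complete invariant, then $\UP\subseteq\ZPP$ (Theorem~\ref{thm:invariant}). The previously known consequence was $\UP\subseteq\BQP$. Both results need only a barely superpolynomial gap between the lengths of equivalent strings, and both fail relative to an oracle when these lengths are polynomially related (Theorem~\ref{thm:oracle}).
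\end{abstract}

\section{Introduction}

There are three familiar ways to solve a classification problem. One may give a test for whether two objects are equivalent. One may compute a \emph{complete invariant}, as when two graphs are shown to be cospectral by computing their characteristic polynomials. Or one may compute a \emph{canonical form}, as when two lists are compared by sorting them. Each kind of solution yields the ones before it. Blass and Gurevich (\cite{BG1}, \cite{BG2}) asked whether the converses hold in polynomial time. In the notation of Fortnow and Grochow (\cite{FG}), the question is whether the inclusions $\CF\subseteq\Ker\subseteq\PEq$ are proper. All three classes coincide if $\cP=\NP$, so the weakest hypothesis under which they can be separated is $\cP\neq\NP$.

Earlier separations used oracles or stronger hypotheses. Blass and Gurevich separated the classes relative to oracles (\cite{BG1}). They also showed that $\CF=\Ker$ would allow a nondeterministic machine to single out one witness for each instance of an $\NP$ problem (\cite{BG2}). By a later theorem of Hemaspaandra, Naik, Ogihara and Selman (\cite{HNOS}), this collapses the polynomial hierarchy to $\ZPP^{\NP}$. Fortnow and Grochow proved that $\CF=\Ker$ implies $\NP=\UP$, that $\CF=\PEq$ implies $\NP=\RP$, and that $\Ker=\PEq$ implies $\UP\subseteq\BQP$. They asked whether $\CF=\Ker$ implies $\cP=\NP$, or whether instead some oracle makes $\CF=\Ker$, or even $\CF=\PEq$, while $\cP\neq\NP$.

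Our main theorem (Theorem~\ref{thm:main}) answers these questions: $\CF=\Ker$ is equivalent to $\cP=\NP$, and this holds relative to every oracle. Our second theorem (Theorem~\ref{thm:invariant}) concerns the other inclusion. It shows that $\Ker=\PEq$ implies $\UP\subseteq\ZPP$, so that the quantum algorithm of Fortnow and Grochow can be replaced by a classical one which never errs. In particular, all three classes are distinct if integer factorization is hard. These results are stated in \S\ref{sec:classes}.

Both proofs are short, and they rest on one observation. A polynomial-time function has short values on short inputs. Hence a polynomial-time invariant also has a short value on any long input which is \emph{equivalent} to a short one, however hard the short one may be to find. For the main theorem, we put the satisfying assignments of a formula into one class, together with a single padded copy of the formula. If the padding is long enough, then a canonical form cannot choose the padded copy, and so on that copy it returns a satisfying assignment. How much padding is enough depends on the canonical form, which in turn depends on the relation. We avoid this circle by giving the relation a separate class for each exponent of padding. For the second theorem, we treat a unique witness as an element $w$ of a finite field, and call two polynomials equivalent if they agree at $w$. Every polynomial is then equivalent to a constant, provided that the witness exists.

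It is natural to ask whether the disparity in length is needed. In \S\ref{sec:bounded} we state that a barely superpolynomial disparity suffices, and that a polynomial one does not suffice for any proof which relativizes. For the latter we build an oracle relative to which every polynomially bounded relation in $\PEq$ has a polynomial-time canonical form, although the polynomial hierarchy does not collapse even to $\cP^{\NP}$. The oracle picks the least member of each class in an ordering which is itself built by finite extensions.

The standard tools are collected in \S\ref{sec:tools}. The oracle is constructed in \S\ref{sec:oracle}. The remaining theorems are proven in \S\ref{sec:long}, which does not depend on \S\ref{sec:oracle}.

\section{Invariants and Canonical Forms}\label{sec:classes}

All relations and functions below are on the set $\Sigma^*$ of binary strings. We write $|x|$ for the length of $x$, and we put $\|x\|=|x|+2$, so that every polynomial in $|x|$ is bounded by a power of $\|x\|$. The class of polynomial-time functions is $\FP$. The class $\UP$ consists of the $\NP$ languages which have a verifier accepting at most one witness per instance. For the other standard complexity classes, see \cite{AB}.

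\begin{defn}
Let $E$ be an equivalence relation on $\Sigma^*$. A \emph{complete invariant} for $E$ is a function $f:\Sigma^*\rightarrow\Sigma^*$ such that
\begin{equation}
\forall\; x,y\;\; (xEy\leftrightarrow f(x)=f(y)).
\end{equation}
A \emph{canonical form} for $E$ is a complete invariant $f$ such that $xEf(x)$ for all $x$. The \emph{first-member function} of $E$ is the canonical form which sends $x$ to the lexicographically least among the shortest members of its class.
\end{defn}

\begin{defn}
$\PEq$ is the class of equivalence relations decidable in polynomial time. The classes $\Ker$, $\CF$ and $\Lex$ consist of the equivalence relations which have, respectively, a complete invariant, a canonical form, and a first-member function in $\FP$.
\end{defn}

\noindent The definitions give
\begin{equation}\label{eqn:chain}
\Lex\subseteq\CF\subseteq\Ker\subseteq\PEq.
\end{equation}
Blass and Gurevich (\cite{BG1}) showed that the first inclusion is proper if and only if $\cP\neq\NP$. For some particular relations, such as graph isomorphism, a polynomial-time complete invariant is known to yield a polynomial-time canonical form (\cite{Gurevich}). In general, however, the second inclusion behaves like the first:

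\begin{thm}\label{thm:main} (Main Theorem)
The three statements $\CF=\Ker$, $\CF=\PEq$ and $\cP=\NP$ are equivalent. The same holds relative to every oracle.
\end{thm}

\noindent This and the other results of the present section are proven in \S\ref{sec:long}. It follows that no oracle makes $\CF=\Ker\neq\PEq$. A single relation witnesses the theorem, and it does so in several models of computation at once:

\begin{thm}\label{thm:models}
There is an equivalence relation $R$ with finite classes and with a complete invariant computable in logarithmic space, such that $R$ has a canonical form computable
\begin{enumerate}
\item in polynomial time iff $\cP=\NP$;
\item in logarithmic space iff $\mathsf{L}=\NP$;
\item by circuits of polynomial size iff $\NP\subseteq\cP/\mathrm{poly}$;
\item in bounded-error probabilistic polynomial time iff $\NP\subseteq\BPP$;
\item in bounded-error quantum polynomial time iff $\NP\subseteq\BQP$;
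\item by a single-valued nondeterministic polynomial-time machine iff $\NP=\coNP$.
\end{enumerate}
\end{thm}

\noindent There is also an exact answer when the classes are as small as possible:

\begin{prop}\label{prop:two}
$\cP=\UP$ if and only if every relation in $\Ker$ whose classes have at most two members is in $\CF$.
\end{prop}

For the last inclusion in (\ref{eqn:chain}), Fortnow and Grochow considered the relation which identifies $x$ with $x\oplus w$, where $w$ is a unique witness. They recovered $w$ from a complete invariant by Simon's quantum algorithm (\cite{Simon}). We likewise hide the witness in a congruence, but we use one for which a classical algorithm suffices:

\begin{thm}\label{thm:invariant} (Invariant Theorem)
If $\Ker=\PEq$, then $\UP\subseteq\ZPP$. The same holds relative to every oracle.
\end{thm}

\begin{cor}\label{cor:factoring}
If integers cannot be factored by a zero-error algorithm in expected polynomial time, then all three inclusions in (\ref{eqn:chain}) are proper.
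\end{cor}

\noindent Unlike the Main Theorem, the Invariant Theorem is only an implication. We do not determine the exact strength of $\Ker=\PEq$.

\section{Polynomially Bounded Relations}\label{sec:bounded}

In many natural examples, equivalent strings have comparable lengths. The next definition measures how far a relation departs from this.

\begin{defn}
A \emph{gauge} is a nondecreasing unbounded function $\gamma:\mathbb{N}\rightarrow\mathbb{N}\setminus\{0\}$ such that $\gamma(n)$ is computable in time polynomial in $n$. An equivalence relation $E$ is \emph{$\gamma$-bounded} if there is a constant $e$ such that
\begin{equation}
xEy\;\Longrightarrow\;\|y\|\leq\|x\|^{e\gamma(|x|)}.
\end{equation}
It is \emph{polynomially bounded} if there is a constant $e$ such that $xEy$ implies $\|y\|\leq\|x\|^{e}$.
\end{defn}

\noindent A gauge may grow very slowly, for instance like the iterated logarithm. The two chief results of the previous section survive the restriction to any gauge:

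\begin{thm}\label{thm:gauge}
Let $\gamma$ be a gauge. If every $\gamma$-bounded relation in $\Ker$ is in $\CF$, then $\cP=\NP$. If every $\gamma$-bounded relation in $\PEq$ is in $\Ker$, then $\UP\subseteq\ZPP$.
\end{thm}

\noindent This too is proven in \S\ref{sec:long}. Polynomially bounded relations behave differently. Fortnow and Grochow gave an oracle relative to which $\cP\neq\NP$ although $\CF$ and $\Ker$ have the same polynomially bounded members. The following theorem, proven in \S\ref{sec:oracle}, extends this collapse to $\PEq$:

\begin{thm}\label{thm:oracle} (Oracle Theorem)
There is an oracle relative to which every polynomially bounded relation in $\PEq$ is in $\CF$, and $\BPP\not\subseteq\cP^{\NP}$. Relative to this oracle, $\cP\neq\NP$ and $\UP\not\subseteq\ZPP$.
\end{thm}

\noindent Thus, for proofs which relativize, neither half of Theorem~\ref{thm:gauge} extends to constant $\gamma$.

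\section{Verifiers, Prefix Search, and Finite Fields}\label{sec:tools}

The material in this section is standard. We code a tuple of strings by doubling each bit and ending each entry with $01$, so that
\begin{equation}\label{eqn:tuple}
|\langle x_1,\ldots,x_j\rangle|=2(|x_1|+\cdots+|x_j|+j).
\end{equation}
A function $f$ has \emph{polynomial growth} if there is an integer $d\geq 1$ such that $|f(x)|\leq\|x\|^d$ for all $x$. A function computable in any of the six ways listed in Theorem~\ref{thm:models} has polynomial growth.

\begin{defn}
A \emph{verifier} is a polynomial-time predicate $V(u,w)$ together with a polynomial $m$ with nonnegative integer coefficients and $m(0)\geq 1$. A \emph{witness} for $u$ is a string $w$ of length $m(|u|)$ such that $V(u,w)$ holds. The set of strings which have a witness is $L(V)$. The verifier is \emph{unambiguous} if no string has two witnesses.
\end{defn}

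\noindent Since witnesses can be padded, $\NP$ consists of the languages $L(V)$, and $\UP$ consists of those with $V$ unambiguous.

\begin{prop}\label{prop:prefix} (Prefix Search)
Let $E\in\PEq$. Then the first-member function of $E$ is in $\FP^{\NP}$. If the classes of $E$ have at most two members and $\cP=\UP$, then this function is in $\FP$.
\end{prop}
\begin{proof}
Consider the set of triples $\langle x,1^n,v\rangle$ such that some $y$ of length $n$ extends $v$ and satisfies $xEy$. This set is in $\NP$. By querying it, we find the least length $n\leq|x|$ of a member of the class of $x$, and then the bits of the first member one at a time. For the second claim, add the requirement $y\neq x$. The set is then in $\UP$. The same search finds the other member of the class if there is one of length at most $|x|$, and this determines the first member.
\end{proof}

For $r=2\cdot 3^j$, the polynomial $T^r+T^{r/2}+1$ is irreducible over $\mathbb{F}_2$ (\cite{vanLint} Theorem~1.1.28). For such $r$ we represent $\mathbb{F}_{2^r}$ as the quotient of $\mathbb{F}_2[T]$ by this polynomial, and we identify its elements with strings of length $r$. The following is due to Berlekamp (\cite{Berlekamp}). We recall the proof because it matters below that the algorithm is deterministic.

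\begin{prop}\label{prop:roots} (Root Finding)
The roots in $\mathbb{F}_{2^r}$ of a nonzero polynomial $P\in\mathbb{F}_{2^r}[X]$ can be listed deterministically in time polynomial in $r$ and the degree of $P$.
\end{prop}
\begin{proof}
We may assume that $P$ is not constant. Compute $G=\gcd(P,X^{2^r}-X)$, using $r$ squarings modulo $P$. This is the product of the $X-b$ over the distinct roots $b$ of $P$, so we are done if $G=1$. Otherwise, for each $j<r$ compute
\begin{equation}
H_j=\sum_{l<r}(T^jX)^{2^l}\bmod G.
\end{equation}
At a root $b$ of $G$, the value $H_j(b)$ is the trace of $T^jb$, which is $0$ or $1$. Start with the single factor $G$. For $j=0,\ldots,r-1$, split each current factor $G'$ into $\gcd(G',H_j)$ and its cofactor, and discard constants. The trace form is nondegenerate, so any two distinct roots are separated by some $j$. Hence all the factors are linear at the end.
\end{proof}

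\section{Construction and Certificate Theorems, and the Oracle}\label{sec:oracle}

This section proves the Oracle Theorem~\ref{thm:oracle}. We first show how any ordering gives an oracle which supplies all the required canonical forms. We then show that a few answers of this oracle can be secured by a small commitment, which leaves room to diagonalize. The general method is that of generic oracles (\cite{BI}), and the last step adapts Stockmeyer's separation of $\BPP$ from $\cP^{\NP}$ (\cite{Stockmeyer}).

List the deterministic oracle machines so that each occurs infinitely often. For $i\geq 1$, let $M_i$ be the $i$-th machine, made to reject an input $(x,y)$ if it has not halted within $\max(\|x\|,\|y\|)^i$ steps. For every oracle $O$, every binary relation in $\cP^O$ is then decided by $M_i^O$ for arbitrarily large $i$.

\begin{defn}
A \emph{request} is a pair $(i,x)$ with $i\geq 1$ and $x\in\Sigma^*$. Its \emph{size} is $s(i,x)=\|x\|^{2i^3}$. A string \emph{refers to} $(i,x)$ if it has the form $1\langle 1^i,x,z,1^{s(i,x)}\rangle$ for some $z$. Strings $x$ and $y$ are \emph{$i$-close} if $\|y\|\leq\|x\|^i$ and $\|x\|\leq\|y\|^i$. A \emph{frame} is a pair $(\prec,B)$, where $\prec$ orders the requests in type $\omega$ and $B\subseteq\Sigma^*$.
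\end{defn}

\noindent There are finitely many requests below any given size, and a string which refers to a request is longer than the size of that request. If $x$ and $y$ are $i$-close, then with any oracle
\begin{equation}\label{eqn:time}
M_i(x,y)\mbox{ takes at most }\min(\|x\|,\|y\|)^{i^2}\mbox{ steps}.
\end{equation}
This also bounds the number and the lengths of its queries.

\begin{thm}\label{thm:construction} (Construction Theorem)
For each frame $(\prec,B)$ there are a unique oracle $O$ and a unique function $c$ from requests to strings with the following properties. Call $y$ a \emph{candidate} for $(i,x)$ if $y$ is $i$-close to $x$ and either $y=x$ or $M_i^O$ accepts $(x,y)$. Then $c(i,x)$ is the candidate $y$ for which $(i,y)$ is $\prec$-least, and
\begin{equation}\label{eqn:oracle}
O=\{0v: v\in B\}\cup\{1\langle 1^i,x,z,1^{s(i,x)}\rangle: z\mbox{ is a prefix of }c(i,x)\}.
\end{equation}
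Moreover, every polynomially bounded equivalence relation in $\cP^O$ has a canonical form in $\FP^O$.
\end{thm}
\begin{proof}
By (\ref{eqn:time}), the computations which determine the candidates for $(i,x)$ make only queries of length less than $s(i,x)$. By (\ref{eqn:oracle}), the answers depend only on $B$ and on the values of $c$ at requests of smaller size. Also $x$ itself is a candidate. So $c$ and $O$ are uniquely defined by recursion on size.

Let $E\in\cP^O$ be an equivalence relation such that $xEy$ implies $\|y\|\leq\|x\|^e$. Choose $i\geq e$ such that $M_i^O$ decides $E$. Since $E$ is symmetric, equivalent strings are $i$-close, and so the candidates for $(i,x)$ are exactly the members of the class of $x$. Therefore $x\mapsto c(i,x)$ is a canonical form for $E$. Its value has length at most $\|x\|^i$, and it can be read off from $O$ bit by bit with queries of polynomial length.
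\end{proof}

A \emph{condition} is a pair $p=(\sigma,\beta)$, where $\sigma$ is a finite sequence of distinct requests and $\beta$ is a finite partial function from $\Sigma^*$ to $\{0,1\}$. A frame $(\prec,B)$ \emph{extends} $p$ if $\sigma$ is an initial segment of $\prec$ and the characteristic function of $B$ extends $\beta$. Extension between conditions is defined in the same way. Every condition is extended by some frame. Logarithms are to base $2$.

\begin{thm}\label{thm:certificate} (Certificate Theorem)
Let $t\geq 2$, and let $p=(\sigma,\beta)$ be a condition in which $\sigma$ has at most $t$ entries. Let $O$ be the oracle of a frame extending $p$. Let $Z$ be a set of at most $t$ strings, each of length at most $t$. Then there is a condition $q=(\sigma',\beta')$ extending $p$ such that:
\begin{enumerate}
\item the oracle of every frame extending $q$ agrees with $O$ on $Z$;
\item $\mathrm{dom}(\beta')\setminus\mathrm{dom}(\beta)$ has at most $t^{8\log t}$ members, each of length less than $t$.
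\end{enumerate}
\end{thm}
\begin{proof}
Let $(\prec,B)$ be the given frame, and let $c$ be its function. For a set $Q$ of requests, put
\begin{equation}
\Lambda(Q)=\{\mbox{entries of }\sigma\}\cup\{(i,c(i,x)):(i,x)\in Q\}.
\end{equation}
A \emph{test} of $Q$ is a triple $(i,x,y)$ such that $(i,x)\in Q$ and $(i,y)\in\Lambda(Q)$, with $x$ and $y$ being $i$-close. The \emph{queries} of this test are those made by $M_i^O(x,y)$. From now on, let $Q$ be the least set which contains every request referred to by a member of $Z$ or by a query of a test of $Q$.

The requests referred to by members of $Z$ have size less than $t$. By (\ref{eqn:time}), the queries of a test $(i,x,y)$ refer only to requests smaller than $(i,x)$. So all members of $Q$ have size less than $t$. In particular $Q$ is finite, and each test makes at most $t$ queries, each of length at most $t$.

First we count. For $h\geq 0$, let $Q_h$ be the set of members of $Q$ of size at least $t^{1/2^h}$. Put $n_h=|Q_h|$ and $a_h=n_h+t$. Thus $n_0=0$, and $Q_h$ has at most $n_ha_h$ tests.

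Suppose that $\rho\in Q_{h+1}$ is not referred to by a member of $Z$. By the minimality of $Q$, it is referred to by a query of some test $(i,x,y)$ of $Q$. By (\ref{eqn:time}) we have $s(\rho)<\|x\|^{i^2}$, so $s(\rho)^2<s(i,x)$ and hence $(i,x)\in Q_h$. If $(i,y)$ is not an entry of $\sigma$, then $y=c(i,x')$ for some $(i,x')\in Q$. As $y$ is $i$-close to $x'$, a second use of (\ref{eqn:time}) gives
\begin{equation}
s(\rho)<\|y\|^{i^2}\leq\|x'\|^{i^3}=s(i,x')^{1/2},
\end{equation}
and hence $(i,x')\in Q_h$. In either case $(i,x,y)$ is a test of $Q_h$. Therefore $n_{h+1}\leq t+tn_ha_h$, and so
\begin{equation}\label{eqn:recurrence}
a_{h+1}\leq 2t+tn_ha_h\leq ta_h^2.
\end{equation}
Since $ta_0=t^2$, induction gives $ta_h\leq t^{2^{h+1}}$.

Let $h$ be least with $2^h\geq\log t$. Then $2^h\leq 2\log t$. Also $t^{1/2^h}\leq 2$, so $Q_h=Q$. Let $Z^*$ consist of the members of $Z$ and the queries of the tests of $Q$. As in (\ref{eqn:recurrence}),
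\begin{equation}
|Z^*|\leq t+tn_ha_h\leq(ta_h)^2\leq t^{2^{h+2}}\leq t^{8\log t}.
\end{equation}

Now let $\sigma'$ list $\Lambda(Q)$ in the order $\prec$. It extends $\sigma$, because $\sigma$ is an initial segment of $\prec$. Let $\beta'$ extend $\beta$ by recording whether $v\in B$ for each $v$ with $0v\in Z^*$. This gives item~2.

For item~1, let $(\prec',B')$ be a frame extending $q=(\sigma',\beta')$, with oracle $O'$ and function $c'$. We show by induction on size that $c'$ agrees with $c$ on $Q$. Fix $(i,x)\in Q$, and consider a query of a test $(i,x,y)$. If it has the form $0v$, then $v\in\mathrm{dom}(\beta')$. If it refers to a request, then that request is in $Q$ and is smaller than $(i,x)$. Otherwise it belongs to neither oracle. In all three cases $O$ and $O'$ give the same answer, so $M_i^{O'}(x,y)$ runs exactly as $M_i^O(x,y)$ does.

It follows that, for $(i,y)\in\Lambda(Q)$, the string $y$ is a candidate for $(i,x)$ in the new frame if and only if it is one in the old frame. The two orders agree on $\Lambda(Q)$, and $(i,c(i,x))\in\Lambda(Q)$. So $(i,c(i,x))$ is $\prec'$-least among the pairs $(i,y)\in\Lambda(Q)$ with $y$ a candidate. Since $\Lambda(Q)$ is an initial segment of $\prec'$, no other candidate comes earlier. Thus $c'(i,x)=c(i,x)$, which completes the induction. The same three cases now show that $O'$ agrees with $O$ on $Z$.
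\end{proof}

\begin{proof} (\emph{of the Oracle Theorem}~\ref{thm:oracle}):
Enumerate the pairs $(D,N)$ of polynomially clocked oracle machines, with $D$ deterministic and $N$ nondeterministic. Given an oracle $O$, such a pair is run by answering the queries of $D$ according to the language of $N^O$. Every language in $\cP^{\NP^O}$ is decided in this way by some pair. For each pair, fix a polynomial $t(n)>n$ which bounds, on input $1^n$, the total number of steps in any collection of computation paths of $N$, one for each query of $D$.

We build an increasing sequence of conditions $p_j=(\sigma_j,\beta_j)$, starting from the empty condition. The domain of $\beta_j$ will consist of all strings of length less than some $l_j$. At each of these lengths, the fraction of strings with value $1$ will be at most $1/3$ or at least $2/3$.

At stage $j$, take the $j$-th pair $(D,N)$. Choose $n\geq\max(l_j,1)$ so large that $t=t(n)$ is at least the length of $\sigma_j$ and $t^{8\log t}\leq 2^n/3$. Let $p$ extend $p_j$ by giving the value $0$ to all strings whose length lies in $[l_j,t)$ and differs from $n$. Each frame extending $p$ determines a sequence of answers to the queries of $D$ on input $1^n$. There are finitely many possible sequences. Choose a frame whose sequence is lexicographically greatest, with ``yes'' counted above ``no''. For each answer ``yes'', fix an accepting path of $N$, and let $Z$ be the set of strings queried on these paths. Let $q$ be given by the Certificate Theorem~\ref{thm:certificate}.

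Every frame extending $q$ yields this same sequence of answers. For at a first difference the query of $D$ would be the same. A ``yes'' cannot become a ``no'', since the chosen accepting path survives. A ``no'' cannot become a ``yes'', by maximality. Hence the output $b\in\{0,1\}$ of $D$ on $1^n$ is the same for all frames extending $q$.

The strings to which $q$ gives new values have length less than $t$, and so they have length $n$. There are at most $2^n/3$ of them. Form $p_{j+1}$ from $q$ by giving the value $1-b$ to all the remaining strings of length $n$, and by appending the first request not yet listed, in some fixed enumeration of the requests. Put $l_{j+1}=t$.

The union of the $p_j$ is a frame $(\prec,B)$. Let $O$ be its oracle. By the Construction Theorem~\ref{thm:construction}, every polynomially bounded equivalence relation in $\cP^O$ has a canonical form in $\FP^O$. The language
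\begin{equation}
\{1^n:\mbox{at least two thirds of the strings of length $n$ are in }B\}
\end{equation}
is in $\BPP^O$, by sampling one string. Stage $j$ ensures that the $j$-th pair does not decide it. So $\BPP\not\subseteq\cP^{\NP}$ relative to $O$.

For the remaining claims, work relative to $O$. The inclusion $\BPP\subseteq\Sigma_2^p$ relativizes (\cite{Lautemann}), so $\NP\neq\coNP$. In particular $\cP\neq\NP$ and $\NP\not\subseteq\ZPP$. It now suffices to see that $\NP=\UP$, and here we repeat the argument of \cite{FG}. Given a verifier, consider the equivalence relation whose classes are the nonempty sets $\{\langle u,w\rangle: w\mbox{ is a witness for }u\}$, together with singletons. It is in $\PEq$ and it preserves length, so it has a polynomial-time canonical form $f$. Accepting only those witnesses with $f(\langle u,w\rangle)=\langle u,w\rangle$ gives an unambiguous verifier for the same language.
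\end{proof}

\section{Long and Short Members of a Class}\label{sec:long}

We now prove the results of \S\ref{sec:classes} and Theorem~\ref{thm:gauge}. They follow from two constructions. The first extracts a witness from a canonical form, and the second detects a unique witness from the length of a complete invariant. Neither assumes that the function in question is computable, only that it has polynomial growth.

\begin{thm}\label{thm:extract} (Extraction of Witnesses)
Let $V$ be a verifier and let $\gamma$ be a gauge. For $u\in\Sigma^*$ and $k\geq 1$, put
\begin{equation}
\ell_{u,k}=\langle u,1^k,1^{\|u\|^k}\rangle.
\end{equation}
There is a $\gamma$-bounded relation $R_V\in\Ker$ with finite classes and with the following property. For every canonical form $f$ for $R_V$ of polynomial growth, there is $k$ such that for all sufficiently long $u$,
\begin{equation}\label{eqn:decide}
u\in L(V)\;\Longleftrightarrow\; f(\ell_{u,k})\neq\ell_{u,k},
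\end{equation}
and when these hold, $f(\ell_{u,k})=\langle u,1^k,0w\rangle$ for a witness $w$ for $u$. If $V$ is unambiguous, then the classes of $R_V$ have at most two members.
\end{thm}
\begin{proof}
For $u\in\Sigma^*$ and $1\leq k\leq\gamma(|u|)$, define
\begin{equation}\label{eqn:classes}
C_{u,k}=\{\ell_{u,k}\}\cup\{\langle u,1^k,0w\rangle: w\mbox{ is a witness for }u\}.
\end{equation}
These sets are finite and pairwise disjoint, and they have at most two members if $V$ is unambiguous. Let $R_V$ be the equivalence relation whose classes are the $C_{u,k}$ and the singletons of all other strings. A complete invariant for it is
\begin{equation}\label{eqn:invariant}
g(x)=\begin{cases}0\langle u,1^k\rangle & \mbox{if }x\in C_{u,k},\\ 1x & \mbox{if $x$ lies in no }C_{u,k}.\end{cases}
\end{equation}

To compute $g(x)$, try to parse $x$ as $\langle u,1^k,z\rangle$ with $1\leq k\leq\gamma(|u|)$. If $z=0w$, check whether $w$ is a witness. If $z$ consists of ones, check whether $|z|=\|u\|^k$ by repeated multiplication, stopping if the product exceeds $|z|$. This takes time polynomial in $|x|$, with an exponent independent of $k$. So $R_V\in\Ker$.

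If $x,y\in C_{u,k}$, then $|u|+k\leq|x|$ and $k\leq\gamma(|x|)$. By (\ref{eqn:tuple}), $|y|\leq 2(|u|+k+m(|u|)+\|u\|^k+4)$. Hence $R_V$ is $\gamma$-bounded.

Choose an integer $a\geq 1$, depending only on the polynomial $m$, such that
\begin{equation}
k\leq|u|\;\;\&\;\;|w|=m(|u|)\;\Longrightarrow\;\|\langle u,1^k,0w\rangle\|\leq\|u\|^a.
\end{equation}
Let $f$ be a canonical form for $R_V$ with $|f(x)|\leq\|x\|^d$, and put $k=ad$. Consider any $u$ so long that $k\leq|u|$ and $k\leq\gamma(|u|)$. If $u$ has no witness, then $C_{u,k}=\{\ell_{u,k}\}$, and so $f(\ell_{u,k})=\ell_{u,k}$. If $u$ has a witness $w$, then
\begin{equation}
|f(\ell_{u,k})|=|f(\langle u,1^k,0w\rangle)|\leq\|u\|^{ad}=\|u\|^k<|\ell_{u,k}|.
\end{equation}
So $f(\ell_{u,k})$ is a member of $C_{u,k}$ other than $\ell_{u,k}$, and by (\ref{eqn:classes}) it displays a witness.
\end{proof}

The second construction uses two familiar devices. One is hashing by evaluation of polynomials. The other is that compressibility distinguishes a set of strings from random strings (cf.~\cite{GS}). Here the point of evaluation is the unknown witness. Equivalence is nonetheless decidable, because any two distinct polynomials which collide reveal that point.

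\begin{thm}\label{thm:detect} (Detection of Unique Witnesses)
Let $V$ be an unambiguous verifier and let $\gamma$ be a gauge. There is a $\gamma$-bounded relation $S_V\in\PEq$ with the following property. For every complete invariant $f$ for $S_V$ of polynomial growth, there is a probabilistic polynomial-time algorithm, making at most one call to $f$, which always accepts the members of $L(V)$ and rejects each nonmember with probability at least $1/2$.
\end{thm}
\begin{proof}
Given $u$, let $r$ be the least number of the form $2\cdot 3^j$ with $r\geq m(|u|)$. Then $r\leq 3m(|u|)$. Write $\mathbb{F}_u$ for $\mathbb{F}_{2^r}$, and regard strings of length $m(|u|)$ as elements of $\mathbb{F}_u$ by appending zeros. For a polynomial $P\in\mathbb{F}_u[X]$ of degree less than $\|u\|^{\gamma(|u|)}$, let $[u,P]$ be the string $\langle u,z\rangle$, where $z$ lists the coefficients of $P$ from the constant term to the leading one. The zero polynomial is counted as a constant, with one coefficient. Distinct pairs $(u,P)$ give distinct strings, and these strings can be recognized and decoded in polynomial time.

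Let $S_V$ relate each string to itself, and in addition let it relate $[u,P]$ to $[u,Q]$ whenever
\begin{equation}\label{eqn:congruence}
P(w)=Q(w)\mbox{ for some witness $w$ for }u.
\end{equation}
If $u$ has no witness, then $S_V$ is equality on the strings $[u,P]$. Otherwise the witness $w$ is unique, and $S_V$ is congruence modulo $X-w$ on these strings. So $S_V$ is an equivalence relation. To decide (\ref{eqn:congruence}) when $P\neq Q$, list the roots of $P-Q$ by Proposition~\ref{prop:roots}, and check whether one of them is a witness. So $S_V\in\PEq$. The length of $[u,P]$ lies between $|u|$ and $2(|u|+r\|u\|^{\gamma(|u|)}+2)$, so $S_V$ is $\gamma$-bounded.

Choose an integer $a\geq 1$ such that $\|[u,b]\|\leq\|u\|^a$ for all $u$ and all constants $b\in\mathbb{F}_u$. Let $f$ be a complete invariant for $S_V$ with $|f(x)|\leq\|x\|^d$. The finitely many inputs $u$ with $\gamma(|u|)\leq ad$ are handled by a table. On any other input $u$, put $t=\|u\|^{ad}$, and note that $t+2\leq\|u\|^{ad+1}\leq\|u\|^{\gamma(|u|)}$. The algorithm chooses $P\in\mathbb{F}_u[X]$ uniformly among the polynomials of degree less than $t+2$, and it accepts if and only if
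\begin{equation}\label{eqn:short}
|f([u,P])|\leq t.
\end{equation}

If $u$ has a witness $w$, then $[u,P]$ is equivalent to $[u,P(w)]$, whose polynomial is a constant. So (\ref{eqn:short}) holds for every $P$. If $u$ has no witness, then $P\mapsto f([u,P])$ is injective. There are at least $2^{t+2}$ choices of $P$, and fewer than $2^{t+1}$ strings of length at most $t$. So (\ref{eqn:short}) holds with probability less than $1/2$.
\end{proof}

The results stated earlier now follow.

\begin{proof} (\emph{of Theorem}~\ref{thm:gauge} \emph{and the Invariant Theorem}~\ref{thm:invariant}):
Suppose that every $\gamma$-bounded relation in $\Ker$ is in $\CF$, and let $V$ be a verifier. Then $R_V$ has a canonical form $f\in\FP$. For fixed $k$, the map $u\mapsto\ell_{u,k}$ is in $\FP$. So (\ref{eqn:decide}) decides $L(V)$ in polynomial time on all but finitely many inputs. Hence $\cP=\NP$.

Next suppose that every $\gamma$-bounded relation in $\PEq$ is in $\Ker$. By Theorem~\ref{thm:detect}, $\UP\subseteq\coRP$. Let $V$ be an unambiguous verifier. The language
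\begin{equation}\label{eqn:prefixlanguage}
\{\langle u,v\rangle: v\mbox{ is a prefix of a witness for }u\}
\end{equation}
is in $\UP$, and hence in $\coRP$. After reducing the error by repetition, we can use it to find the witness for any $u\in L(V)$ with probability at least $1/2$. Accepting only when $V$ confirms the witness shows that $L(V)\in\RP$. Therefore $\UP\subseteq\RP\cap\coRP=\ZPP$.

These arguments use $V$ and $f$ only as subroutines, so they hold relative to every oracle. Taking any gauge gives the Invariant Theorem.
\end{proof}

\begin{proof} (\emph{of the Main Theorem}~\ref{thm:main}):
If $\cP=\NP$, then $\CF=\PEq$ by Proposition~\ref{prop:prefix}. If $\CF=\PEq$, then $\CF=\Ker$ by (\ref{eqn:chain}). If $\CF=\Ker$, then $\cP=\NP$ by Theorem~\ref{thm:gauge}. Each step relativizes.
\end{proof}

\begin{proof} (\emph{of Theorem}~\ref{thm:models}):
Let $V$ check a satisfying assignment of a formula in conjunctive normal form, let $\gamma(n)=n+1$, and let $R=R_V$. The computation of the invariant (\ref{eqn:invariant}) then needs only logarithmic space, and so does the map $u\mapsto\ell_{u,k}$ for fixed $k$.

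A canonical form of any of the six kinds has polynomial growth. So by (\ref{eqn:decide}), it yields a procedure of the same kind which computes the characteristic function of satisfiability. Since satisfiability is $\NP$-complete under logarithmic-space reductions, this gives the six forward implications.

Conversely, the first-member function of $R$ is in $\FP^{\NP}$ by Proposition~\ref{prop:prefix}. For items 1, 3, 4 and 5, answer its oracle queries by the assumed algorithms or circuits, with the error reduced by repetition where necessary. For item~6, guess each answer together with a certificate for it. For item~2, the hypothesis gives $\mathsf{L}=\cP=\NP$. The first-member function is then in $\FP$, and its length and its bits are computable in logarithmic space.
\end{proof}

\begin{proof} (\emph{of Proposition}~\ref{prop:two}):
The forward direction is in Proposition~\ref{prop:prefix}. For the converse, let $V$ be unambiguous. The classes of $R_V$ have at most two members, so $R_V\in\CF$, and then $L(V)\in\cP$ by (\ref{eqn:decide}).
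\end{proof}

\begin{proof} (\emph{of Corollary}~\ref{cor:factoring}):
Suppose that one of the inclusions in (\ref{eqn:chain}) is an equality. Then $\UP\subseteq\ZPP$, by the result of Blass and Gurevich quoted after (\ref{eqn:chain}), by the Main Theorem, or by the Invariant Theorem, respectively. Primality is decidable in polynomial time (\cite{AKS}). So the sorted list of the prime factors of an integer is its unique witness under a suitable verifier. The corresponding language (\ref{eqn:prefixlanguage}) is in $\ZPP$, and prefix search finds the factorization without error in expected polynomial time.
\end{proof}

\end{document}
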